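\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ht}{\operatorname{ht}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
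\numberwithin{equation}{section}

\begin{document}

\title[Almost smallest representatives]{Almost smallest representatives \\ of point clusters and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper strengthens Stoll's reduction theory~\cite{Stoll} for point
clusters in~$\BP^n$ in two ways. We extend it from stable clusters to all
clusters that can have a covariant. On this larger set, we show how to find in
polynomial time a representative whose size is within a factor $1+\eps$ of the
minimum over its orbit. A second method achieves this for smooth hypersurfaces.
When $n \ge 2$, finding the exact minimum turns out to be NP-hard in both cases.

The underlying problem is to make the coefficients of an integral form small by
a substitution from $\SL(n+1,\Z)$. A cluster $Z = \sum_j P_j$ is described by
a product~$F$ of linear forms with coefficient vectors~$P_j$, and we measure it
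by $s(F) = \prod_j \|P_j\|^2$. For general forms we use the largest absolute
value $\Ht(F)$ of a coefficient, or any other norm.

Building on Julia~\cite{Julia} and on Stoll and Cremona~\cite{SC}, Stoll solves
the continuous version of this problem. He proves that for stable~$Z$ the size
has a minimum on the $\SL(n+1,\C)$-orbit, which determines a unique Hermitian
form~$z(Z)$ up to scaling, and he calls $Z$ reduced when $z(Z)$ is. Smooth plane
curves are treated through their inflection points. No bound is given for the
size of the reduced representative. Hutz and Stoll~\cite{HS} find a smallest
representative for $n = 1$, by searching a hyperbolic disc. We know of no earlier
polynomial time algorithm with an approximation guarantee for these problems in
higher dimension.

Our results are as follows; $n$ is always fixed.
\begin{enumerate}
  \item The covariant extends to all non-split clusters, and no covariant exists
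        at any other cluster (Theorem~\ref{T:cov}). However, for every choice of
        covariant, the size of a reduced cluster can be of the order of the
        $(n+1)$st power of the minimum, or larger (Example~\ref{E:bad}).
  \item For non-split clusters of arbitrary degree, a deterministic algorithm finds
        $\gamma \in \SL(n+1,\Z)$ with $s(F\cdot\gamma)$ at most $1+\eps$ times the
        minimum, in time polynomial in the input length and in~$1/\eps$
        (Theorem~\ref{T:cluster}).
  \item Fix a representation of~$\SL(n+1)$, a norm on it and $\eps > 0$. A
        probabilistic polynomial time algorithm minimises the norm up to a factor
        $1+\eps$ on the orbit of any rational vector with compact real stabiliser
        (Theorem~\ref{T:general}). This includes the height of smooth
        hypersurfaces of any fixed degree~$\ge 3$.
  \item For every $n \ge 2$, the case $\eps = 0$ is NP-hard, already for stable
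        clusters of $6n^2$ points and for smooth quartics (Theorem~\ref{T:hard}).
\end{enumerate}

For~(2) we go back to Hermite's idea, also used in~\cite{Julia}, of considering
all the quadratic forms $\sum_j t_j |P_j x|^2$, and we show that polynomially
many of them suffice. For~(3) we prove that an algebraic arc of bounded degree
through a point of $\SL(n+1,\Z)$ spends a definite proportion of its time close
to this group. The proof uses Ratner's theorem and the linearisation method of
Dani and Margulis~\cite{DM}, along the lines of Shah's work on polynomial
trajectories~\cite{Shah94}. The closest result we know is that of Bersudsky,
Shah and Xing~\cite{BSX} on the equidistribution of a single o-minimal curve; we
need a weaker conclusion, but uniformly in the arc. The constant obtained in this
way is ineffective. We do not know whether the algorithm in~(3) can be made
deterministic, or polynomial in~$1/\eps$.

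\section{Basics}

Let $n \ge 1$, $N = n+1$, $G = \SL(N,\R)$ and $\Gamma = \SL(N,\Z)$. Implied
constants may depend on~$n$ and on other data that are declared fixed. Unless
stated otherwise, norms of vectors and matrices are Euclidean. Running times are
counted in bit operations, and forms are given by their full list of coefficients.

Matrices act on forms by $(F\cdot\gamma)(x) = F(\gamma x)$, where $x$ is a column
vector, and on row vectors by $P \mapsto P\gamma$. (The action on points
in~\cite{Stoll} uses $\gamma^{-\top}$, which gives the same orbits.) They act on
the space~$\HH$ of positive definite Hermitian matrices modulo scaling in such a
way that $\bar{P} Q P^\top$ is preserved.

\begin{Definition}
  Let $Z = P_1 + \ldots + P_m$ be a \emph{point cluster}, that is, a formal sum of
  points of~$\BP^n(\C)$. It is \emph{split} if its points lie in the union of two
  disjoint nonempty linear subspaces. It is \emph{stable} if, for $1 \le k \le n$,
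  each linear subspace of dimension $k-1$ contains fewer than $km/N$ of
  the~$P_j$. A form $F(x) = \prod_j (P_j x)$, with row vectors~$P_j$
  representing the points, is a \emph{form of~$Z$}. Its \emph{size} is
  $s(F) = \prod_j \|P_j\|^2$.
\end{Definition}

Stable clusters are non-split, and non-split clusters span~$\BP^n$. The main result
of~\cite[\S4]{Stoll} says that for stable~$Z$ the function
\[ D(Q) = \sum_{j=1}^m \log(\bar{P}_j Q P_j^\top) - \frac{m}{N} \log\det Q \]
has a unique minimum $z(Z)$ on~$\HH$. The map~$z$ is a \emph{covariant}: it is
$\SL(N,\C)$-equivariant and commutes with complex conjugation. Note that
$s(F\cdot\gamma) = \exp D(\gamma\gamma^\top)$ for $\gamma \in \Gamma$. So finding
a smallest representative means minimising~$D$ on a discrete subset of~$\HH$.

\section{The Covariant}

We remove the stability assumption by changing the multiplicities. The new ones
come from the average of the vertices of the matroid polytope of~\cite{GGMS}.

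\begin{Theorem} \label{T:cov}
  The map $z$ extends to a covariant on the set of all non-split clusters. There
  is no equivariant map from the $\SL(N,\C)$-orbit of a split cluster to~$\HH$.
\end{Theorem}

\begin{proof}
  Let $Z$ be non-split. Let $\mathcal{B}$ be the set of subsets of $\{1,\dots,m\}$
  that index a basis of~$\C^N$, let $b_j$ be the number of members of~$\mathcal{B}$
  containing~$j$, and put $Z^\sharp = \sum_j b_j P_j$. This cluster has degree
  $N\,\#\mathcal{B}$. A linear subspace~$L$ of dimension $k-1 < n$ contains at most
  $k\,\#\mathcal{B}$ of its points, and equality means that each basis has exactly
  $k$ points in~$L$. Suppose that equality holds, and extend a maximal independent
  set of points outside~$L$ to a basis. The added points lie in~$L$, so there are
  $k$ of them and they span~$L$. The span of the points outside~$L$ is then
  nonempty and disjoint from~$L$, so $Z$ is split, a contradiction. Hence
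  $Z^\sharp$ is stable. The construction commutes with $\SL(N,\C)$ and with
  conjugation, so we can set $z(Z) = z(Z^\sharp)$ when $Z$ is not stable.

  A split cluster is fixed by all matrices in $\SL(N,\C)$ that act by scalars on
  two suitable complementary subspaces. This group is not compact, so it fixes no
  point of~$\HH$.
\end{proof}

As in~\cite{Stoll}, a real non-split cluster is called \emph{reduced} if $z(Z)$ is
LLL-reduced or Minkowski-reduced. This need not make it small.

\begin{Example} \label{E:bad}
  Let $e_0,\dots,e_n$ be the standard basis, let $T$ be a large integer, and take
  \[ P_0 = e_0, \quad P_i = Te_0 + e_i \;\; (1 \le i \le n), \quad
     P_{n+1} = Te_0 - e_1 - \ldots - e_n \,. \]
  These points are in general position, so symmetry leaves only one possible
  value~$Q$ for a covariant; see the example in~\cite[\S4]{Stoll}. If $P_0$ is
  rescaled by $-NT$, so that the vectors add up to zero, then
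  $Q^{-1} = \sum_j P_j^\top P_j$. Thus $e_0$ has $Q$-length of order~$1/T$ and is
  orthogonal to $e_1,\dots,e_n$, on whose span $Q$ does not depend on~$T$.
  A reduced basis of~$\Z^N$ therefore consists of $\pm e_0$ and vectors in this
  span. In such a basis, each of $P_1,\dots,P_{n+1}$ has a coordinate~$\pm T$, so
  the size is at least~$T^{2N}$. The substitution $e_i \mapsto e_i - Te_0$
  ($1 \le i \le n$) gives the size $N^2T^2 + n$.
\end{Example}

\section{Reduction of Point Clusters}

We first bound the matrices that have to be considered.

\begin{Lemma} \label{L:height}
  Let $F$ be an integral form of a non-split cluster of degree~$m$. If
  $\gamma \in \Gamma$ and $s(F\cdot\gamma) \le s(F)$, then
  $\log\|\gamma\| \ll m + \log\Ht(F)$.
\end{Lemma}

\begin{proof}
  Put $\ell = m + \log\Ht(F)$. By Gelfond's inequalities~\cite[\S1.6]{BG}, we have
  $\log s(F) = 2\log\Ht(F) + O(m)$, and the logarithmic Weil heights of the points
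  of the cluster are at most $\log\Ht(F) + O(m)$. The same applies to
  $F\cdot\gamma$. So the points $P_j$ and $P'_j = P_j\gamma$ have height~$\ll \ell$.

  Choose a basis among the~$P_j$. Since the cluster is non-split, the supports of
  the other points with respect to this basis form a connected hypergraph, and at
  most~$n$ of them suffice for this. We obtain at most $2n+1$ points such that only
  scalar matrices have all of them as eigenvectors. Up to scaling, $\gamma$ is then
  the only nonzero solution~$M$ of the linear equations $P_jM \wedge P'_j = 0$ for
  these~$j$. By Cramer's rule its projective height is~$\ll \ell$. Its entries are
  coprime integers, so the claim follows.
\end{proof}

For a real symmetric matrix~$A$, write $\tau(A,\gamma) = \tr(\gamma^\top A\gamma)$.

\begin{Lemma} \label{L:trace}
  Given a rational positive definite~$A$ and $0 < \eta < 1$, we can minimise
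  $\tau(A,\gamma)$ over $\gamma \in \Gamma$ up to a factor $1+\eta$, in time
  polynomial in the input length and in~$1/\eta$.
\end{Lemma}

\begin{proof}
  Changing the sign of a column does not affect~$\tau$, so we may work
  in~$\GL(N,\Z)$. By~\cite{LLL} we can assume that, for $\gamma$ with rows
  $r_0,\dots,r_n$,
  \[ \tau(A,\gamma) = \sum_{i=0}^n a_i \Bigl\| r_i + \sum_{j>i}\mu_{ij}r_j \Bigr\|^2,
     \qquad 0 < a_i \le 2a_{i+1}, \quad |\mu_{ij}| \le \tfrac12 \,. \]
  The minimum~$\tau_0$ satisfies $a_n \le \tau_0 \le \tr A \ll a_n$. Let $k$ be the
  largest index with $a_{k-1} \le \eta a_k$, or $k = 0$ if there is none. Put
  $M^2 = a_n/a_k$; then $1 \ll M^2 \le \eta^{-n}$. For an optimal~$\gamma$,
  descending induction gives $\|r_i\| \ll M$ for $i \ge k$.

  The projection of~$\Z^N$ orthogonal to $r_k,\dots,r_n$ is a lattice generated by
  vectors of length at most~$1$, so it has a basis of vectors of length~$\ll 1$.
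  Lifting this basis and reducing modulo $r_k,\dots,r_n$, we can replace
  $r_0,\dots,r_{k-1}$ by rows of length $\ll M$ and keep the matrix unimodular.
  The terms with $i \ge k$ do not change, and the others now add up to
  $\ll a_{k-1}M^2 \le \eta\tau_0$. So a search through the matrices with entries
  $\ll \eta^{-n/2}$ finds a value $(1+O(\eta))\tau_0$. It remains to rescale~$\eta$.
\end{proof}

\begin{Theorem} \label{T:cluster}
  There is a deterministic algorithm that takes an integral form~$F$ of a non-split
  cluster in~$\BP^n$, of any degree, and a rational $0 < \eps \le 1$, and returns
  $\gamma \in \Gamma$ with
  \[ s(F\cdot\gamma) \le (1+\eps) \min_{\gamma' \in \Gamma} s(F\cdot\gamma') \,. \]
  Its running time is polynomial in the input length and in~$1/\eps$.
\end{Theorem}

\begin{proof}
  The~$P_j$ are the gradients of the squarefree part of~$F$ at its zeros on a
  transversal line, and their multiplicities can be read off on that line. So they
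  can be approximated in polynomial time by univariate root finding. Only ratios of
  sizes matter, so we normalise $\|P_j\| = 1$. By Lemma~\ref{L:height}, an
  optimal~$\gamma_0$ exists, and we know an integer $K \ge 2$ of polynomial length
  with $\|\gamma_0\|^2, \|\gamma_0^{-1}\|^2 \le K$. Put $\eta = \eps/(12m)$ and
  $\delta = \eta/K^2$. Compute rational symmetric matrices~$R_j$ such that
  \[ |P_jx|^2 < x^\top R_j x \le |P_jx|^2 + \delta\|x\|^2
     \qquad\text{for } 0 \ne x \in \R^N . \]
  Then $1 \le \tr R_j \le 2$.

  Let $t_j = \|P_j\gamma_0\|^{-2} \le K$ and $A_0 = \sum_j t_jR_j$. We have
  $\tau(A_0,\gamma_0) \le (1+\eta)m$. The inequality between the arithmetic and
  geometric means gives, for all $\gamma \in \Gamma$,
  \begin{equation} \label{E:agm}
    m \Bigl(\frac{s(F\cdot\gamma)}{s(F\cdot\gamma_0)}\Bigr)^{1/m}
      \le \sum_j t_j\|P_j\gamma\|^2 \le \tau(A_0,\gamma) \,.
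  \end{equation}
  By Carath\'eodory's theorem for cones, $A_0 = \sum_{j \in I} c_jR_j$ with
  $c_j \ge 0$ and $\#I \le N(N+1)/2$. Taking traces shows that $c_j \le 2mK$. Round
  each~$c_j$ up to the nearest number $\delta(1+\eta)^k$ with $k \in \Z_{\ge 0}$, and
  call the resulting matrix~$A$. Then $A - A_0$ is positive semidefinite, and
  \[ \tau(A,\gamma_0) \le (1+\eta)^2 m + 2mK\delta \le (1+\eta)^3 m \,. \]
  Lemma~\ref{L:trace} finds $\gamma$ with $\tau(A,\gamma) \le (1+\eta)^4m$, and
  then $s(F\cdot\gamma) \le (1+\eta)^{4m} s(F\cdot\gamma_0)$ by~\eqref{E:agm}.

  There are only polynomially many possibilities for~$I$ and for the rounded
  coefficients. We try them all, evaluate each resulting size up to a factor
  $1+\eta$, and return the best. This suffices, as $(1+\eta)^{4m+2} \le 1+\eps$.
\end{proof}

\section{Arcs in the Space of Lattices}

For general forms we need a different tool. In this section, $|E|$ denotes the
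Lebesgue measure of a set $E \subset \R$.

\begin{Definition}
  For an open disc $\Omega \subset \C$ centred on~$\R$ and $d \ge 1$, let
  $\CA_d(\Omega)$ be the set of holomorphic functions~$f$ on~$\Omega$ that satisfy
  $\Psi(t,f(t)) = 0$ for some nonzero complex polynomial $\Psi(t,y)$ of degree at
  most~$d$. A family of maps has \emph{bounded degree} if all their coordinates lie
  in $\CA_d(\Omega)$ for a single~$d$. An \emph{arc} is a holomorphic map
  $h \colon \Omega \to \SL(N,\C)$ with $0 \in \Omega$ and $h(0) = 1$ that is real
  on~$\Omega \cap \R$.
\end{Definition}

By elimination, bounded degree is preserved under sums, products, holomorphic
quotients, derivatives, multiplication by arbitrary constants, affine changes of
variable, and composition with a fixed algebraic map. The following properties of
algebraic functions are known; we include the short proof.

\begin{Lemma} \label{L:alg}
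  The set $\CA_d(\Omega)$ is closed under locally uniform limits. Given a compact
  set $\Omega' \subset \Omega$ and a compact real interval $J \subset \Omega$ with
  $|J| > 0$, there is~$C$ such that the following hold for all $f \in \CA_d(\Omega)$.
  \begin{enumerate}
    \item $\sup_{\Omega'}|f| \le C\sup_J|f|$.
    \item There is a polynomial~$q$ of degree $\le d$, constant if $f$ has no zeros,
          with $|q| \le |f| \le C|q|$ on~$\Omega'$.
    \item For all real intervals $I \subset \Omega'$ and all $\eta > 0$,
          \[ \bigl|\{t \in I : |f(t)| < \eta \sup\nolimits_I|f|\}\bigr|
             \le C\eta^{1/d}|I| \,. \]
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Let $f_i \in \CA_d(\Omega)$, with relations~$\Psi_i$ of norm~$1$. Passing to a
  subsequence, we have $\Psi_i \to \Psi \ne 0$. This proves the statement on limits.

  (1) Suppose that $|f_i| \le 1$ on~$J$. Choose a compact connected
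  $E \subset \Omega$ that meets~$J$, contains a circle enclosing~$\Omega'$, and
  avoids the zeros of the leading coefficient of~$\Psi$ in~$y$. For some $R > 1$,
  $\Psi$ has no zero on $E \times \{|y| = R\}$, and neither has $\Psi_i$ for
  large~$i$. So $|f_i| \ne R$ on~$E$. By connectedness and the maximum principle,
  $|f_i| < R$ on~$\Omega'$. Thus $\sup_{\Omega'}|f_i|$ cannot tend to infinity.

  (2) Let $f \ne 0$ and take its relation~$\Psi$ irreducible. Then $\Psi(t,0)$ is a
  nonzero polynomial divisible by~$f$, so $f$ has at most $d$ zeros, counted with
  multiplicity. Dividing them out leaves a zero-free function of bounded degree,
  which we scale to have supremum~$1$ on~$J$. By~(1) such functions form a normal
  family, and by Hurwitz's theorem its limits are zero-free. So they are uniformly
  bounded above and below on~$\Omega'$.

  (3) This holds for real polynomials~\cite[Prop.~3.2]{KM}. Apply that case
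  to~$|q|^2$ and use~(2).
\end{proof}

Parts (1) and~(3) carry over to norms of vector valued maps. We use three results
on the space $\Gamma\backslash G$. Bold letters denote connected algebraic
$\Q$-subgroups of~$\SL(N)$. The corresponding plain and Gothic letters denote the
identity component of the group of real points and its Lie algebra.
\begin{enumerate}
  \item[(A)] If $\bH$ has no nontrivial $\Q$-characters, then
    $\Gamma\backslash\Gamma H$ is closed and carries an $H$-invariant probability
    measure~\cite{BHC}.
  \item[(B)] Let $\xi$ be a nilpotent real matrix and let $\bK$ be the smallest
    $\Q$-subgroup with $\xi \in \fk$. Then $\bK$ has no nontrivial $\Q$-characters,
    and $s \mapsto \Gamma\exp(s\xi)$ is equidistributed
    in~$\Gamma\backslash\Gamma K$. This is Ratner's theorem~\cite{Ratner}, combined
    with \cite[Prop.~3.2]{Shah91}.
  \item[(C)] Let $I$ be an interval, $\tilde{I}$ the concentric interval $3^N$ times
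    as long, $h \colon \tilde{I} \to G$ continuous, and $0 < \rho \le 1/N$. Suppose
    that the functions $\|w h(t)\|$, for $0 \ne w \in \bigwedge^k\Z^N$ and
    $1 \le k \le N$, satisfy the inequality of Lemma~\ref{L:alg}\,(3) on all
    subintervals of~$\tilde{I}$ and have supremum $\ge \rho$ on~$I$. Then the
    proportion of $t \in I$ for which $\Z^Nh(t)$ has a nonzero vector shorter than
    $\eta$ is $\ll C(\eta/\rho)^{1/d}$ \cite[Thm.~5.2]{KM}.
\end{enumerate}

\begin{Proposition} \label{P:return}
  For every~$d$ and every open neighbourhood~$O$ of~$1$ in~$G$ there is $c > 0$ such
  that every arc~$h$ on the unit disc with entries in~$\CA_d$ satisfies
  \[ \bigl|\{t \in (-\tfrac12,\tfrac12) : h(t) \in \Gamma O\}\bigr| \ge c \,. \]
\end{Proposition}

\begin{proof}
  Call a sequence of arcs~$h_i$ of bounded degree on a disc $|t| < r$ \emph{bad} if
  $|\{t \in (-r,r) : h_i(t) \in \Gamma O\}| \to 0$ for some open $O \ni 1$. We must
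  show that there is no bad sequence. Otherwise, choose one with values in
  $\bL(\C)$, where $\dim\bL$ is as small as possible. We pass to subsequences freely.

  \smallskip\noindent
  \emph{Step 1. Let $p$ be a rational vector in a $\Q$-representation of~$\bL$. If
  the maps $ph_i$ are uniformly bounded on some interval, then $\bL$ fixes~$p$.}

  By Lemma~\ref{L:alg}\,(1), the~$ph_i$ are equicontinuous near~$0$, where they take
  the value~$p$. The orbit of~$p$ is locally closed, and the orbit map has a local
  holomorphic algebraic section~$\sigma$ near~$p$ that is real on real points and
  satisfies $\sigma(p) = 1$. Choose an open $O' \ni 1$ with $O'O' \subset O$. On a
  smaller disc, independent of~$i$, the arcs $h_i(t)\,\sigma(ph_i(t))^{-1}$ are
  defined and have bounded degree, and $\sigma(ph_i(t)) \in O'$ for real~$t$. They
  form a bad sequence (for~$O'$) in the identity component of the stabiliser
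  of~$p$. By minimality, this group is~$\bL$.

  \smallskip\noindent
  \emph{Step 2. The limit measure.}
  If $\chi$ is a $\Q$-character of~$\bL$, then the $\chi \circ h_i$ are bounded
  near~$0$ by Lemma~\ref{L:alg}\,(2), so $\chi$ is trivial by Step~1. Put
  $\Lambda = \Gamma \cap L$. By~(A), $Y = \Lambda\backslash L$ is closed in
  $\Gamma\backslash G$ and has finite volume. Let $\nu$ be a weak limit of the images
  of Lebesgue measure under
  \[ (-r,r) \longrightarrow (-r,r) \times Y, \qquad t \longmapsto (t,\Lambda h_i(t)) \,. \]
  Since $\|wh_i(0)\| \ge 1$ for nonzero integral~$w$, Lemma~\ref{L:alg} lets us
  apply~(C) on short intervals, uniformly in~$i$. By Mahler's criterion no mass
  escapes. So $d\nu = d\mu_t\,dt$ with probability measures~$\mu_t$ on~$Y$.

  It suffices to find an interval on which almost all~$\mu_t$ are $L$-invariant.
  Indeed, the open set $(-r,r) \times (Y \cap \Gamma O)$ then has positive
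  $\nu$-measure, which contradicts badness. So let $\bH \ne \bL$ be a normal
  subgroup without nontrivial $\Q$-characters, and suppose that $\mu_t$ is
  $H$-invariant for almost all~$t$ in a compact interval~$J$ of positive length.
  We shall obtain the same for a larger~$\bH$ and a smaller~$J$. Starting with the
  trivial group, we then reach~$\bL$ after finitely many steps.

  \smallskip\noindent
  \emph{Step 3. A unipotent direction.}
  Let $\pi$ be a $\Q$-representation of~$\bL$ with kernel~$\bH$. Put
  $\xi_i = h_i^{-1}h_i'$ and $M_i = \sup_J\|d\pi(\xi_i)\|$. If a subsequence of the
  $M_i$ were bounded, then $d\pi(\xi_i)$, and hence $\pi(h_i)$, would be bounded
  near~$0$ along it, and $\pi$ would be trivial by Step~1. So $M_i \to \infty$. By
  Lemma~\ref{L:alg}, we can assume that $d\pi(\xi_i)/M_i$ converges locally uniformly
  to an algebraic map $\beta \ne 0$. For fixed $t \in J$, continuous dependence of
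  solutions of linear differential equations gives
  \[ \pi(h_i(t))^{-1}\,\pi(h_i(t + z/M_i)) \longrightarrow \exp(z\beta(t)) \]
  locally uniformly in $z \in \C$. The left side has bounded degree in~$z$, so the
  right side is algebraic in~$z$. Hence $\beta(t)$ is nilpotent.

  Lift $\beta(t)$ to~$\fl$ by a fixed linear section and let $\xi(t) \in \fl$ be the
  nilpotent part of the lift. Then $d\pi(\xi(t)) = \beta(t)$, and $\xi$ is
  semialgebraic. After shrinking~$J$, we can assume that $\xi$ is holomorphic and
  algebraic on a disc containing~$J$, and that $\xi(t) \notin \fh$ on~$J$.

  For $f \in C_c^\infty(Y)$, let $f^H(\Lambda g)$ be the mean of $f(\Lambda ug)$ over
  $u \in (\Lambda \cap H)\backslash H$. As $H$ is normal, this is the mean of~$f$
  over the closed $H$-orbit through~$\Lambda g$. The function $f^H$ is smooth,
  bounded and $H$-invariant. The operation $f \mapsto f^H$ commutes with the action
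  of~$\fl$ by derivatives, and it preserves integrals with respect to $H$-invariant
  probability measures. For smooth~$\phi$ supported in the interior of~$J$,
  \[ \int \phi(t)\,(\xi_i(t)f^H)(\Lambda h_i(t))\,dt
       = -\int \phi'(t)\,f^H(\Lambda h_i(t))\,dt = O(1) \,. \]
  The left side depends only on $\xi_i$ modulo~$\fh$. Divide by~$M_i$ and pass to
  the limit. This gives $\iint \phi(t)\,\xi(t)f\,d\mu_t\,dt = 0$ for all $\phi$
  and~$f$. So $\mu_t$ is invariant under $\exp(\R\xi(t))$ for almost all $t \in J$.

  \smallskip\noindent
  \emph{Step 4. Linearisation.}
  For $\bK \subset \bL$, put
  \[ T(\bK) = \{(t,\Lambda g) : t \in J,\; g \in L,\; g\xi(t)g^{-1} \in \fk\} \,. \]
  Since $T(\bL) = J \times Y$, we can choose $\bK$ of minimal dimension~$k$ with
  $\nu(T(\bK)) > 0$. The union~$T'$ of the countably many $T(\bK')$ with
  $\dim\bK' < k$ is a null set. We claim that $\bK$ is normal in~$\bL$.

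  Let $p$ generate the line $\bigwedge^k\fk$ and be primitive in the
  $\Lambda$-stable lattice $\bigwedge^k(\fl \cap \Z^{N\times N})$; here $g$ acts on
  the right by $\operatorname{Ad}(g^{-1})$. Call the vectors in the discrete set
  $p\Lambda g$, taken up to sign, the \emph{markers} of~$\Lambda g$. A point $(t,y)$
  lies in $T(\bK)$ if and only if $y$ has a marker~$q$ with $q \wedge \xi(t) = 0$.
  Two different such markers give two different $\Lambda$-conjugates of~$\fk$
  containing $g\xi(t)g^{-1}$, and then $(t,y) \in T'$. So there are $R > 0$ and a
  compact set $E \subset T(\bK)$ with $\nu(E) > 0$, at each point of which this
  marker is unique and has $\|q\| < R$.

  Let $0 < \eta < 1$. By discreteness and compactness, there are $b > 0$ and an open
  neighbourhood~$U$ of~$E$ such that at each $(t,y) \in U$ exactly one marker
  satisfies
  \[ \|q\| \le R/\eta \quad\text{and}\quad \|q \wedge \xi(t)\| \le b \,, \]
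  and this marker even has $\|q\| < R$ and $\|q \wedge \xi(t)\| < \eta b$. For
  large~$i$, the set $E_i = \{t \in J : (t,\Lambda h_i(t)) \in U\}$ has measure
  $> \nu(E)/2$. For $t \in E_i$, write the distinguished marker as $qh_i(t)$ with
  $q \in p\Lambda$. Let $I_t$ be the component containing~$t$ of the subset of~$J$
  where $\|qh_i\| < R/\eta$ and $\|qh_i \wedge \xi\| < b$. On $E_i \cap I_t$, the
  vector $qh_i$ remains the distinguished marker, so both functions are less than
  $\eta$ times these bounds. If $I_t \ne J$, one of them attains its bound at an end
  point of~$I_t$. Lemma~\ref{L:alg}\,(3) then gives
  $|E_i \cap I_t| \le C\eta^\alpha|I_t|$, with $C, \alpha > 0$ independent of $i$,
  $q$ and~$\eta$.

  Each compact subset of~$E_i$ is covered by finitely many~$I_t$ with multiplicity
  at most~$2$. So if all $I_t \ne J$, then $|E_i| \le 2C\eta^\alpha|J|$, which is
  false for a sufficiently small fixed~$\eta$. Hence there are $q_i \in p\Lambda$ with
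  $\|q_ih_i\| \le R/\eta$ on~$J$. By Lemma~\ref{L:alg}\,(1), the $q_i = q_ih_i(0)$
  are bounded, so we can take them all equal. By Step~1, $\bL$ fixes this vector.
  So $\bK$ is normal.

  \smallskip\noindent
  \emph{Step 5. Conclusion.}
  We now have $T(\bK) = \{t \in J : \xi(t) \in \fk\} \times Y$. This set has positive
  measure and $\xi$ is analytic, so $\xi(t) \in \fk$ for all $t \in J$. In
  particular, $\bK \not\subset \bH$. For $(t,\Lambda g) \notin T'$, the group $\bK$
  is the smallest $\Q$-subgroup whose Lie algebra contains $g\xi(t)g^{-1}$. By~(B),
  $\bK$ has no nontrivial $\Q$-characters, and the $\exp(\R\xi(t))$-orbit
  of~$\Lambda g$ is equidistributed in $\Lambda Kg = \Lambda gK$. Averaging along
  this flow and using Step~3, we get $\int f\,d\mu_t = \int f^K\,d\mu_t$ for all
  $f \in C_c^\infty(Y)$ and almost all $t \in J$. So these~$\mu_t$ are
  $K$-invariant, and we can replace $\bH$ by the larger group~$\bH\bK$.
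\end{proof}

\section{Reduction of Forms}

In this section, semialgebraic sets and maps are defined over~$\Q$, and maps may be
partially defined. We use the Tarski--Seidenberg theorem freely.

\begin{Lemma} \label{L:liouville}
  Let $\phi$ be a fixed real valued semialgebraic function. If $a$ is a rational
  point of its domain, of bit length at most $\ell \ge 2$, then $\phi(a) = 0$ or
  $\bigl|\log|\phi(a)|\bigr| \ll \ell$. Membership in the domain can be decided, and
  $\phi(a)$ can be approximated to any number of digits, in polynomial time.
\end{Lemma}

\begin{proof}
  The graph is described by sign conditions on finitely many integral polynomials
  $\Psi(a,y)$. Since $\phi(a)$ is isolated in its fibre, it is a root of one that
  does not vanish identically in~$y$. After clearing denominators, this polynomial
  has bounded degree and coefficients of length~$\ll \ell$. The claims follow from
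  the usual root bounds and real root isolation.
\end{proof}

\begin{Lemma} \label{L:centres}
  Let $\psi(u;y)$, with $y \in \R$, be a semialgebraic map to~$G$ whose domain in~$y$
  is bounded for each~$u$. There are $d$ and semialgebraic functions
  $\theta_1(u),\dots,\theta_r(u)$ with the following property. If $\psi(u;y_0)$ is
  defined, then so is some $\theta_i(u)$. If moreover
  $\rho = \min_i|y_0 - \theta_i(u)| > 0$, then $\psi(u;\cdot)$ is defined on
  $(y_0-\rho,y_0+\rho)$ and extends to the disc $|y - y_0| < \rho$ with entries
  in~$\CA_d$.
\end{Lemma}

\begin{proof}
  Fix $u$ and an entry~$f$ of $\psi(u;\cdot)$. Among the polynomials describing the
  graph of this entry, multiply those that do not vanish identically at~$u$, and let
  $\Psi(y,w)$ be the squarefree part of the product. Then $\Psi(y,f(y)) = 0$. Take
  the real parts of the complex zeros of the leading coefficient and of the
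  discriminant of~$\Psi$ in~$w$, for all entries. Add the boundary points of the
  domain and the points of discontinuity. This gives a finite set of bounded size
  that depends semialgebraically on~$u$, and we let the $\theta_i(u)$ list it. On the
  disc in question the roots of~$\Psi$ are distinct holomorphic functions of~$y$,
  and by continuity $f$ agrees with one of them.
\end{proof}

The next result solves approximate integer programming problems on~$G$, without
any convexity assumption.

\begin{Proposition} \label{P:search}
  Fix a semialgebraic family of bounded sets $S_a \subset G$ and a neighbourhood~$O$
  of~$1$. There is a probabilistic polynomial time algorithm that takes a rational
  parameter~$a$ and returns a list of elements of~$\Gamma$. If
  $S_a \cap \Gamma \ne \emptyset$, then the list meets $S_aO$ with probability at
  least~$1/2$.
\end{Proposition}

\begin{proof}
  Let $\ell \ge 2$ be the length of~$a$. By Lemma~\ref{L:liouville}, the elements
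  of~$S_a$ have norm $2^{O(\ell)}$. Put $k = N^2$ and choose a small open symmetric
  neighbourhood $O_1$ of~$1$ with $O_1^{2k} \subset O$.

  We eliminate the matrix entries one at a time. For $j = k,\dots,0$ we construct a
  semialgebraic map $\phi_j(b;x_1,\dots,x_j)$, taken from a fixed finite collection,
  and a rational parameter~$b$ of length~$\ll \ell$. The values of $\phi_j(b;\cdot)$
  lie in~$S_a$ and have $x_1,\dots,x_j$ as their first $j$ entries. We start with
  $b = a$ and with the inclusion of~$S_a$. Given $\phi_j$, write
  $x' = (x_1,\dots,x_{j-1})$, apply Lemma~\ref{L:centres} with $u = (b,x')$, and set
  \[ \phi_{j-1}(b,\tau;x') = \phi_j\bigl(b;x',\theta_i(b,x') + \tau\bigr) \,. \]
  Here $i$ is chosen uniformly at random. With probability~$1/2$ we take $\tau = 0$.
  Otherwise we choose an integer~$e$ with $|e| \le C\ell$ and then
  $\tau \in 2^{e-C\ell}\Z \cap [-2^e,2^e]$, both uniformly, where $C$ is a large
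  integer depending on~$j$.

  For the analysis, let $x_1,\dots,x_k \in \Z$ be the entries of an element of
  $S_a \cap \Gamma$. Call stage~$j$ \emph{successful} if $\phi_j(b;x_1,\dots,x_j)$ is
  defined and lies in $\Gamma O_1^{2(k-j)}$. Stage~$k$ is successful. We show that if
  stage~$j$ is, then stage $j-1$ is with probability~$\gg 1/\ell$.

  With probability~$\gg 1$, the index~$i$ minimises $\rho = |x_j - \theta_i(b,x')|$.
  If $\rho = 0$, then $\tau = 0$ succeeds. Otherwise $|\log\rho| \ll \ell$ by
  Lemma~\ref{L:liouville}, so with probability $\gg 1/\ell$ we have
  $2\rho \le 2^e < 4\rho$. The map $h(t) = \phi_j(b;x',x_j + \rho t)$ extends to the
  unit disc with bounded degree. Write $h(0) = \gamma g$ with $\gamma \in \Gamma$ and
  $g \in O_1^{2(k-j)}$. Proposition~\ref{P:return}, applied to the arc
  $\gamma^{-1}h(t)g^{-1}$, shows that $h(t) \in \Gamma O_1g$ on a subset of
  $(-\frac12,\frac12)$ of measure~$\gg 1$. By Lemma~\ref{L:alg}\,(1) and Cauchy's
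  estimate, $h^{-1}$ and~$h'$ have norm $2^{O(\ell)}$ on $(-\frac23,\frac23)$. If $C$
  is large enough, rounding such a~$t$ to the nearest value that corresponds to a
  possible~$\tau$ therefore changes $h(t)$ by a right factor in~$O_1$. So a
  proportion $\gg 1$ of the possible~$\tau$ give a value in
  $\Gamma O_1gO_1 \subset \Gamma O_1^{2(k-j+1)}$, as required.

  Thus with probability $\gg \ell^{-k}$ we arrive at $\phi_0(b) = \gamma g \in S_a$
  with $\gamma \in \Gamma$ and $g \in O_1^{2k}$. We compute $\phi_0(b)^{-1}$ to
  $O(\ell)$ digits and apply LLL to its columns. They generate the lattice
  $g^{-1}\Z^N$, which is close to~$\Z^N$. So we obtain $\gamma_1 \in \GL(N,\Z)$ such
  that $\phi_0(b)^{-1}\gamma_1 = g^{-1}\gamma^{-1}\gamma_1$ is bounded in terms
  of~$n$. If $O_1$ is small enough, rounding the entries gives
  $\gamma^{-1}\gamma_1$, and hence $\gamma \in S_aO$. We repeat the whole procedure
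  $O(\ell^k)$ times, discarding the runs that do not yield an element of~$\Gamma$.
\end{proof}

\begin{Theorem} \label{T:general}
  Fix a finite-dimensional $\Q$-representation~$V$ of~$\SL(N)$, any norm
  on~$V(\R)$, and $\eps > 0$. There is a probabilistic polynomial time algorithm
  that takes $v \in V(\Q)$ with compact stabiliser in~$G$ and returns
  $\gamma \in \Gamma$ such that, with probability at least~$1/2$,
  \[ \|v\cdot\gamma\| \le (1+\eps)\min_{\gamma' \in \Gamma}\|v\cdot\gamma'\| \,. \]
  The same holds for arbitrary~$v$ if the minimum is restricted to the~$\gamma'$ with
  $\|\gamma'\| \le M$, where $M \ge N$ is an integer given in binary.
\end{Theorem}

\begin{proof}
  It is enough to achieve a fixed power of $1+\eps$, with $\eps$ rational. So we can
  replace the norm by a close rational polyhedral one. After scaling, $v \ne 0$ lies
  in a fixed $\Gamma$-stable lattice whose nonzero vectors have norm at least~$1$.
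  Choose~$O$ so that its elements increase norms by a factor of at most $1+\eps$.
  Apply Proposition~\ref{P:search} to the sets
  \[ \{g \in G : \|v\cdot g\| \le B,\; \|g\| \le M\} \,, \]
  with $B$ running through the powers of $1+\eps$ from~$1$ to $(1+\eps)\|v\|$, and
  return the best matrix found. One of these~$B$ lies between the restricted minimum
  and $1+\eps$ times that minimum. This proves the second statement.

  Now let the stabiliser be compact, and let $v'$ be a smallest vector in
  $v\cdot\Gamma$. Its length is bounded linearly in the length~$\ell$ of~$v$. The
  semialgebraic function $\sup\{\|g\| : g \in G,\, v\cdot g = v'\}$ is finite at
  $(v,v')$, so it is $2^{O(\ell)}$ by Lemma~\ref{L:liouville}. We can therefore take
  $M = 2^{O(\ell)}$.
\end{proof}

Compactness of the stabiliser is also necessary for the existence of a
$G$-equivariant map from $v\cdot G$ to~$\HH$. So the theorem applies to every vector
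that could be reduced by means of a covariant.

\begin{Corollary}
  Fix a degree $\ge 3$ and $\eps > 0$. For integral forms of this degree that define
  smooth hypersurfaces in~$\BP^n$, the height can be minimised on the
  $\Gamma$-orbit up to a factor $1+\eps$ in probabilistic polynomial time.
\end{Corollary}

\begin{proof}
  Such forms are stable in the sense of invariant theory
  \cite[Prop.~4.2]{Mumford}, so their stabilisers are finite.
\end{proof}

\section{Exact Minimisation}

Manders and Adleman~\cite{MA} proved that it is NP-complete to decide, for positive
integers $a,b,c$, whether $ax^2 + by = c$ is solvable in nonnegative integers. As
in~\cite{DHKW}, their work leads to a hard quartic minimisation problem in two
variables. Put
\[ R(x,y) = (c+1)(ax^2 + by - c)^2 + ax^2 \ge 0 \,. \]
The equation is solvable if and only if $R \le c$ at some point of~$\Z^2$, and such a
point has $|x|,|y| \le c$.

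\begin{Theorem} \label{T:hard}
  Let $n \ge 2$. It is NP-hard to find $\gamma \in \Gamma$ that minimises
  \begin{enumerate}
    \item $\Ht(F\cdot\gamma)$, for an integral form~$F$ defining a smooth quartic
          in~$\BP^n$;
    \item $s(F\cdot\gamma)$, for an integral form~$F$ of a stable cluster of $6n^2$
          distinct points in~$\BP^n$.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  Put $K = a+b+c$, and let $C$ be a sufficiently large constant. In this proof,
  implied constants may be fixed powers of~$K$, with exponents independent of~$C$.

  (1) Take $A = K^C$, $B = 2c^4+1$ and
  \[ F = Ax_0^4 + Bx_0^4R(x_1/x_0,x_2/x_0) + x_1^4 + \ldots + x_n^4 \,. \]
  On $x_0 = 0$, this is a nondegenerate diagonal form, so there are no singular
  points there. At a singular point with $x_0 = 1$, the vanishing of the derivatives
  forces $x_i = O(1)$, and then $F = 0$ forces $A = O(1)$. So $F$ is smooth.

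  If $R(x,y) \le c$, substitute $x_1 + xx_0$ for~$x_1$ and $x_2 + yx_0$ for~$x_2$. The
  coefficient of~$x_0^4$ becomes positive and less than $A + B(c+1)$, and all others
  are~$O(1)$. Suppose instead that $R \ge c+1$ on~$\Z^2$. Every $\gamma \in \Gamma$
  has a column~$w$ with $w_0 \ne 0$, and $F(w)$ is a coefficient of $F\cdot\gamma$. We
  have $F(w) \ge A + B(c+1)$ if $|w_0| = 1$, and $F(w) \ge 16A$ otherwise. So the
  equation is solvable if and only if the minimal height is less than $A + B(c+1)$.

  (2) Put $\delta = K^{-C}$, and write $o(1)$ for $O(\delta^\alpha)$ with some fixed
  $\alpha > 0$. Let $\Phi$ be the set of the $n^2$ linear forms $x_i$ and
  $x_i \pm x_j$, for $1 \le i \le n$ and $i < j \le n$. Since
  $6x_1^2x_2 = (x_1+x_2)^3 - (x_1-x_2)^3 - 2x_2^3$, we can write
  $R(x_1,x_2) = \sum_{\lambda \in \Phi} r_\lambda(\lambda(x))$ with rational
  polynomials~$r_\lambda$ of degree $\le 4$ and coefficients~$O(1)$. For
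  $y \in \R^n$, define
  \[ p_\lambda(X) = 1 + X^6 + \delta^5r_\lambda(X/\delta) \,, \qquad
     \Pi(y) = \prod_{\lambda \in \Phi} p_\lambda(\delta\lambda(y)) \,. \]
  For real~$X$ we have $\delta^5r_\lambda(X/\delta) = O(\delta^5 + \delta X^4)$, so
  \begin{equation} \label{E:lower}
    p_\lambda(X) \ge 1 + X^6/2 - O(\delta^3) \,.
  \end{equation}
  If some factor of~$\Pi(y)$ exceeds $1 + \delta^{8/3}$, then
  $\Pi(y) \ge 1 + \delta^{8/3}/2$. Otherwise,
  \[ \Pi(y) = 1 + \delta^5R(y_1,y_2) + \delta^6\sum_\lambda\lambda(y)^6
               + O(\delta^{16/3}) \,. \]
  Therefore
  \begin{equation} \label{E:gap}
    \min_{y \in \Z^n}\Pi(y) \;
    \begin{cases}
      \le 1 + (c + o(1))\delta^5 & \text{if the equation is solvable,} \\
      \ge 1 + (c + 1 - o(1))\delta^5 & \text{if it is not.}
    \end{cases}
  \end{equation}

  The six roots~$\omega$ of~$p_\lambda$ are within~$o(1)$ of those of $X^6+1$. For
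  each of them, compute $\zeta \in \Q(i)$ in the same half plane, compatibly with
  conjugation, such that
  \[ \operatorname{Re}\zeta = \operatorname{Re}\omega + O(\delta^6) \,, \qquad
     (\operatorname{Im}\zeta)^2
       = (\operatorname{Im}\omega)^2 - \delta^2\|\lambda\|^2 + O(\delta^6) \,. \]
  Uniformly for real~$X$, we then have
  $|X-\zeta|^2 + \delta^2\|\lambda\|^2 = |X-\omega|^2(1 + O(\delta^6))$. Our cluster
  consists of the $6n^2$ distinct points $P = (-\zeta,\delta\lambda)$. The product~$F$
  of the corresponding linear forms is rational, and clearing denominators only
  rescales the size.

  To check stability, note that a $k$-dimensional subspace of~$\C^n$ contains at most
  $k^2$ elements of~$\Phi$, since it projects injectively to some $k$ coordinates.
  So a subspace of~$\C^N$ of dimension $1 \le k \le n$ contains at most $6(k-1)^2$ of
  the points if it contains~$e_0$, and at most $k^2$ if it does not. Both numbers are
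  less than $6n^2k/N$.

  Let $\gamma \in \Gamma$ have rows $w_0,\dots,w_n$. For $i \ge 1$, write
  $w_i = y_iw_0 + w_i'$ with $w_i'$ orthogonal to~$w_0$. Then
  \[ \|P\gamma\|^2 = \|w_0\|^2\,|\delta\lambda(y) - \zeta|^2
                      + \delta^2\|\lambda(w_1',\dots,w_n')\|^2 \,. \]
  If $\|w_0\|^2 \ge 2$, this and~\eqref{E:lower} give $s(F\cdot\gamma) > 2$. If
  $\|w_0\| = 1$, then $y \in \Z^n$, and the~$w_i'$ form a basis of a coordinate
  sublattice. With the integers
  $d_\lambda = \|\lambda(w')\|^2 - \|\lambda\|^2 \ge -2$, we get
  \[ s(F\cdot\gamma) = (1 + O(\delta^6))\,\Pi(y)^2E \,, \qquad
     E = \prod_{\lambda,\omega}
         \Bigl(1 + \frac{\delta^2d_\lambda}{|\delta\lambda(y) - \omega|^2}\Bigr) \,. \]
  Moreover, $\sum_\lambda d_\lambda = (2n-1)\bigl(\sum_i\|w_i'\|^2 - n\bigr)$. So either
  $\sum_\lambda d_\lambda \ge 1$, or all~$w_i'$ are unit vectors and $E = 1$.

  If the equation is solvable, the second alternative and~\eqref{E:gap} give a size
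  of at most $1 + (2c + o(1))\delta^5$. Conversely, suppose that
  $s(F\cdot\gamma) \le 1 + (2c+1)\delta^5$. Since $E \ge 1 - O(\delta^2)$, it follows
  from~\eqref{E:lower} that $\delta\lambda(y) = o(1)$ for all~$\lambda$. So the
  denominators in~$E$ are $1 + o(1)$. Assume that $\sum_\lambda d_\lambda \ge 1$.
  Replacing each $d_\lambda$ by $\min(d_\lambda,2n^2+1)$ preserves this inequality and
  does not increase~$E$, whence $E \ge 1 + (6 - o(1))\delta^2$. This is impossible,
  because $\Pi(y) \ge 1 - O(\delta^3)$. So $E = 1$, and the equation is solvable
  by~\eqref{E:gap}. As $s(F\cdot\gamma)$ is a rational number that can be computed
  exactly, a minimising~$\gamma$ decides the problem.
\end{proof}

\begin{Remark}
  In both reductions, a minimiser up to a factor $1+\eps$ with
  $\log(1/\eps) \ll \log K$ already decides the equation. So for $n \ge 2$, the
  dependence on~$1/\eps$ in Theorem~\ref{T:cluster} cannot be improved to a polynomial
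  in $\log(1/\eps)$, unless $\mathrm{P} = \mathrm{NP}$.
\end{Remark}

\end{document}
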